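# The edge-spectral supersaturation function of a Sidorenko graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lin, Liu and Zhang found the asymptotic minimum number of copies of $K_{t,t}$ and of $C_{2t}$ in an $m$-edge graph whose spectral radius exceeds the Turán threshold. We determine this minimum for every connected Sidorenko graph and every value of the spectral radius above $\sqrt m$. For even cycles we also find the second-order term at the threshold. In particular, $\lambda(G)>\sqrt m$ forces $\frac18m^2-(\frac34+o(1))m^{3/2}$ four-cycles, and the constant $\frac34$ is sharp. We also show that their operator-norm certificate is equivalent to the Sidorenko property.

## 1. Introduction

Let $A=A(G)$ be the adjacency matrix of $G$ and $\lambda(G)$ its spectral radius. Let $\hom(H,G)$ and $\operatorname{inj}(H,G)$ count homomorphisms and injective homomorphisms. Write $(k)_t=k(k-1)\cdots(k-t+1)$. We ignore isolated vertices of host graphs.

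Unless stated otherwise, $H$ is a fixed connected bipartite graph with $v\ge3$ vertices, $e$ edges, and colour classes of sizes $s\le t$. It is *Sidorenko* if $\hom(H,G)\ge(2e(G))^e|G|^{v-2e}$ for all $G$. Trees, even cycles, complete bipartite graphs and hypercubes are Sidorenko [13, 14]. A bipartite counterexample appears in [11].

Let $\Lambda(m)$ be the largest spectral radius of an $m$-edge graph, and $\operatorname{spex}(m,H)$ the largest for an $H$-free one. For $\sqrt m<\lambda\le\Lambda(m)$ define
$$I_H(m,\lambda)=\min\{\operatorname{inj}(H,G): e(G)=m,\ \lambda(G)\ge\lambda\}.$$
All our estimates are for $m\to\infty$ and are uniform in $\lambda$. There are finitely many $m$-edge graphs, so the estimates also cover strict inequalities $\lambda(G)>\lambda$.

For a graph $F$ on $r$ vertices, write $m-e(F)=qr+j$ with $0\le j<r$. Form $S_{F,m}$ from the join $F\vee\overline{K_q}$ by adding a vertex adjacent to $j$ vertices of $F$, chosen to maximize the spectral radius. The usual split graph is $S_{k,m}=S_{K_k,m}$.

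### Previous results

Nikiforov [5] showed that $\lambda(G)>\sqrt m$ forces a $C_4$ when $m\ge10$. Ning and Zhai [4] obtained $m^2/2000$ copies, and Li, Liu and Zhang [2] obtained the sharp $(\frac18-o(1))m^2$. The graphs attaining $\operatorname{spex}(m,H)$ are described in [3].

Li, Lin, Liu and Zhang [1] proved that, for $e\ge v$, the Sidorenko property is equivalent to $\hom(H,G)\ge\lambda(G)^{2e-v}(2m)^{v-e}$. They deduced that $\lambda(G)>\lambda(S_{t-1,m})$ forces
$$\Big(\frac{2^{-(t-1)^2}}{t!^2}-o(1)\Big)m^t\ \text{ copies of }K_{t,t}\qquad\text{and}\qquad\Big(\frac{(t-1)!}{2t^t}-o(1)\Big)m^t\ \text{ copies of }C_{2t},$$
with sharp constants. They asked for the sharp constant for general Sidorenko graphs, and whether the minimum for $C_4$ is $\frac18m^2-\frac14m^{3/2}+o(m^{3/2})$.

Their equivalence has since been extended to graphon classes [7] and to walk counts [8], and odd cycles have been treated in [9, 10]. For bipartite graphs I know of no improvement on these counts. Chen and Li [6] list the case of an additive gap above the threshold as open.

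### New results

Put
$$D_H(m,\lambda)=\begin{cases}\lambda^{2e-v}(2m)^{v-e}&\text{if }e\ge v,\\ \lambda^v&\text{if $H$ is a tree,}\end{cases}$$
$$\Sigma_H(m,\lambda)=\min\{\operatorname{inj}(H,S_{F,m}):|F|\le v^2,\ \lambda(S_{F,m})\ge\lambda\},$$
where $\min\emptyset=\infty$. The second minimum runs over a finite list of graphs $F$.

**Theorem 1.** If $H$ is Sidorenko, then for all $\sqrt m<\lambda\le\Lambda(m)$,
$$I_H(m,\lambda)=(1+o(1))\min\{D_H(m,\lambda),\ \Sigma_H(m,\lambda)\}.$$

The next theorem gives explicit forms and a stronger error term.

**Theorem 2.**

(a) For every $H$, Sidorenko or not, $I_H(m,\lambda)=\Theta(m^{v/2})$ whenever $\lambda>\operatorname{spex}(m,H)$.

(b) Let $H$ be Sidorenko, with $s<t$ or $2^{v-e}<2\,t!/t^t$. Then $I_H=(1+o(1))D_H$ whenever $\lambda>\operatorname{spex}(m,H)$. If also $e>v$, the $o(1)$ is $O(m^{-1/2})$.

(c) Let $H$ be Sidorenko with every edge in a perfect matching, as holds when $H$ is regular. Fix $k\ge t$. For $\lambda(S_{k-1,m})<\lambda\le\lambda(S_{k,m})$,
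$$I_H(m,\lambda)=\big(\min\{2^{v-e},\ 2(k)_t/k^t\}+o(1)\big)m^t.$$

The two counting theorems of [1] are the cases $k=t$, $H\in\{K_{t,t},C_{2t}\}$ of (c). Part (b), with error $O(m^{-1/2})$, applies to every $K_{s,t}$ with $s\ge2$ and $t\ge3$. It also applies to hypercubes of dimension at least 3, and to every Sidorenko $H$ of average degree at least 4, because $t!/t^t>4^{-t}$.

For $k\ge2$ put
$$\xi_k=\frac{k\lambda^2-m}{k(k-1)}-\lambda .$$

**Theorem 3.** Fix $k\ge t\ge3$ with $2(k)_t<k^t$. For $\lambda(S_{k-1,m})<\lambda\le\lambda(S_{k,m})$,
$$I_{C_{2t}}(m,\lambda)=2(k)_t\,\xi_k^t+O(m^{t-1}).$$
In particular, the minimum number of copies of $C_{2t}$ subject to $\lambda(G)>\lambda(S_{t-1,m})$ is
$$\frac{(t-1)!}{2t^t}\Big(m^t-\frac{t^2}{t-1}\,m^{t-1/2}\Big)+O(m^{t-1}).$$

**Theorem 4.** For all $\sqrt m<\lambda\le\Lambda(m)$,
$$I_{C_4}(m,\lambda)=\lambda^4-\Big(\frac{2\lambda^2+4m}{3\lambda^2-2m}+o(1)\Big)\lambda^3 .$$
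In particular, the minimum number of 4-cycles subject to $\lambda(G)>\sqrt m$ is $\frac18m^2-(\frac34+o(1))m^{3/2}$.

So the second-order formula suggested in [1] is false. Finally, we strengthen the equivalence theorem of [1], where the following condition was introduced only as a sufficient one.

**Theorem 5.** Let $H$ be any bipartite graph with $v<2e$. Put $p=2e/v$ and $p'=2e/(2e-v)$. Then $H$ is Sidorenko if and only if $\hom(H,G)\ge\|A(G)\|_{p'\to p}^{\,e}$ for every $G$.

We use Rowlinson's theorem [12]. For $m=\binom k2+j$ with $0\le j<k$, let $\Gamma_m$ be $K_k$ together with a vertex joined to $j$ of its vertices. Then $\lambda(\Gamma_m)=\Lambda(m)$.

## 2. Proof of Theorem 5

The proof uses tensor powers, as in [1, 7, 15]. A similar symmetrization appears in [7].

Let $h(G)=\hom(H,G)^{1/e}$, which is multiplicative under tensor products. By duality, the stated inequality says that
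$$x^{\mathsf T}Ay\le h(G)\|x\|_{p'}\|y\|_{p'}\qquad\text{for all }x,y\ge0.$$
The case $x=y=\mathbf 1$ is Sidorenko's inequality.

Conversely, let $H$ be Sidorenko. Applied to $G[U]$, Sidorenko's inequality gives $\mathbf 1_U^{\mathsf T}A\mathbf 1_U\le h(G)|U|^{2/p'}$. Use this in $G\otimes G$ with $U=(X\times Y)\cup(Y\times X)$. The left side is then at least $(\mathbf 1_X^{\mathsf T}A\mathbf 1_Y)^2$, so
$$\mathbf 1_X^{\mathsf T}A\mathbf 1_Y\le2h(G)\|\mathbf 1_X\|_{p'}\|\mathbf 1_Y\|_{p'}$$
for every graph $G$ and all vertex sets $X,Y$.

Let $n=|G|$. Each of $x^{\otimes k}$ and $y^{\otimes k}$ takes at most $(k+1)^n$ values. Split both into level sets and apply the last inequality in $G^{\otimes k}$. This gives
$$(x^{\mathsf T}Ay)^k\le2(k+1)^{2n}\big(h(G)\|x\|_{p'}\|y\|_{p'}\big)^k.$$
Take $k$-th roots and let $k\to\infty$. ∎

For connected Sidorenko $H$ we therefore have
$$\hom(H,G)\ge D_H(e(G),\lambda(G)).\tag{1}$$
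For $e\ge v$ this is [1, Theorem 1.1]. For a tree, Riesz–Thorin interpolation between $\|A\|_{p'\to p}$ and $\|A\|_{1\to\infty}\le1$, with weight $e/v$ on the former, gives $\lambda(G)\le\|A\|_{p'\to p}^{e/v}$. Then (1) follows from Theorem 5.

## 3. Two structural lemmas

We prove asymptotic statements along arbitrary sequences of graphs with $m\to\infty$, and we pass to subsequences freely. Let $x\ge0$ be a unit Perron vector of $G$. As in [1], call $G$ *delocalized* if $\|x\|_\infty=O(m^{-1/4})$, and *localized* if $m^{1/4}\|x\|_\infty\to\infty$. We may always assume that one of these holds.

A *hub pair* is a pair of disjoint vertex sets $R,B$ such that

- $r=|R|=o(\sqrt m)$ and $r|B|=(1+o(1))m$;
- each vertex of $R$ is adjacent to all but $o(|B|)$ vertices of $B$, uniformly.

The following lemma replaces the level-set analysis of [1].

**Lemma 6.** If $G$ is localized and $\lambda(G)^2\ge(1-o(1))m$, then $\lambda(G)^2=(1+o(1))m$ and $G$ has a hub pair.

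*Proof.* Write $\lambda=\lambda(G)$ and $y=x/\|x\|_\infty$, so that $\|y\|_2^2=o(\sqrt m)$. The eigenvalue equation at a largest coordinate gives $\lambda\le\|y\|_1$. Hence
$$\lambda^2\le\lambda\|y\|_1=\sum_{uw\in E}(y_u+y_w)=m+\frac\lambda2\|y\|_2^2-\sum_{uw\in E}(1-y_u)(1-y_w).$$
It follows that $\lambda^2=(1+o(1))m$, that $\|y\|_1=(1+o(1))\lambda$, and that the last sum is $o(m)$.

So if $\varepsilon\to0$ slowly enough, $R=\{u:y_u\ge1-\varepsilon\}$ meets all but $o(m)$ edges. Also $r=o(\sqrt m)$. With $d_R(w)=|N(w)\cap R|$, we get $\sum_wd_R(w)=(1+o(1))m$.

For $u\in R$ we have $\sum_{w\not\sim u}y_w=\|y\|_1-\lambda y_u=o(\lambda)$. Since $\lambda y_w\ge(1-\varepsilon)d_R(w)$, this gives
$$\sum_{w\not\sim u}d_R(w)=o(m)\qquad\text{uniformly for }u\in R.\tag{2}$$
Averaging over $u\in R$ yields $\sum_w(1-d_R(w)/r)\,d_R(w)=o(m)$. So if $\varepsilon'\to0$ slowly enough, the set $B=\{w\notin R:d_R(w)\ge(1-\varepsilon')r\}$ satisfies $\sum_{w\notin B}d_R(w)=o(m)$. Thus $r|B|=(1+o(1))m$. By (2), each $u\in R$ misses $o(m/r)$ vertices of $B$. ∎

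Given a hub pair, embed one colour class of $H$ in $R$ and the other among the common neighbours of its image in $B$. This gives
$$\operatorname{inj}(H,G)\ge\begin{cases}(1-o(1))\,(r)_s(m/r)^t&\text{if }s<t,\\(2-o(1))\,(r)_t(m/r)^t&\text{if }s=t.\end{cases}\tag{3}$$
If $s<t$ and $r\ge s$, the bound is $\omega(m^{v/2})$, because $r=o(\sqrt m)$. If $s=t$, the coefficient $2(r)_t/r^t$ is strictly increasing for $r\ge t$, and it exceeds $3/2$ for $r>v^2$.

Next consider a graph in which $R$ induces $F$ and the remaining vertices are independent. Let $N$ be the incidence matrix between $R$ and the remaining vertices. For $\mu>0$ and $0\ne z\in\mathbb R^R$, the vector $\hat z=(z,N^{\mathsf T}z/\mu)$ satisfies
$$\mu\,\hat z^{\mathsf T}(A-\mu I)\hat z=z^{\mathsf T}\big(\mu A(F)+NN^{\mathsf T}-\mu^2I\big)z=:\Psi_\mu(z).$$
So $\Psi_\mu(z)>0$ implies $\lambda(G)>\mu$. For $\mu=\lambda(G)$, the eigenvalue equation gives
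$$\mu^2x_R=\mu A(F)x_R+NN^{\mathsf T}x_R.\tag{4}$$

The next lemma is a local version of the extremal theorem in [3]. Its treatment of edges missing $R$ follows [1, 3].

**Lemma 7.** Suppose that $G[R]=F$ is a fixed graph on $r$ vertices and that $R$ has $q=(1-o(1))m/r$ common neighbours. Form $G^*$ by replacing the edges disjoint from $R$ with equally many pendant edges at a vertex $i\in R$. Then, for large $m$,
$$\lambda(G)\le\lambda(G^*)\le\lambda(S_{F,m})=\sqrt m+e(F)/r+o(1).$$

*Proof.* Write $\lambda=\lambda(G)\ge\sqrt{rq}$. The matrix $A$ differs from the adjacency matrix of $K_{r,q}$ by $o(\sqrt m)$ in norm, and the latter has only one positive eigenvalue. So $x$ is within $o(1)$ of the unit Perron vector of $K_{r,q}$. In particular,
$$x_u=(2r)^{-1/2}+o(1)\qquad(u\in R).\tag{5}$$

Let $b=o(m)$ edges miss $R$, and let $U$ be the set of their endpoints. Then $|U|\le2b$ and $\lambda(G[U])\le\sqrt{2b}$. All neighbours of $U$ lie in $U\cup R$, so $(\lambda-\sqrt{2b})\|x_U\|_2\le\sqrt{2br}$. These $b$ edges therefore contribute at most $\sqrt{2b}\,\|x_U\|_2^2=o(b/\lambda)$ to $x^{\mathsf T}Ax$.

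Give each new leaf the weight $x_i/\lambda$. On the extended vector, the quadratic form of $A(G^*)-\lambda I$ equals $bx_i^2/\lambda-o(b/\lambda)\ge0$. Thus $\lambda(G^*)\ge\lambda$.

Now consider all $m$-edge graphs in which $R$ induces $F$, meets every edge, and has at least $q$ common neighbours. Choose one with the largest spectral radius $\mu$. Its Perron vector $x$ also satisfies (5), and $\Psi_\mu(x_R)=0$ by (4).

Suppose two vertices outside $R$ have degrees $j,j'$ with $1\le j'\le j<r$. Delete an edge at the vertex of degree $j'$ and add an edge from the other to $R$. Then $\Psi_\mu(x_R)$ increases by $(j-j'+1)/r+o(1)>0$, contradicting maximality. So at most one vertex outside $R$ is not joined to all of $R$, and $\mu\le\lambda(S_{F,m})$.

Finally, for $S_{F,m}$ every entry of $NN^{\mathsf T}$ is $m/r+O(1)$. Sum the coordinates of (4) and use (5). With $\mu=\lambda(S_{F,m})$ this gives $\mu^2=(2e(F)/r+o(1))\mu+m+O(1)$, and the expansion follows. ∎

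The expansion shows that, for fixed $k\ge2$ and large $m$,
$$|F|<k\ \Longrightarrow\ \lambda(S_{F,m})\le\lambda(S_{k-1,m}).\tag{6}$$
Sorting embeddings by the set of vertices mapped into $F$ gives
$$\operatorname{inj}(H,F\vee\overline{K_q})=\sum_{U\text{ a vertex cover of }H}\operatorname{inj}(H[U],F)\,(q)_{v-|U|}.\tag{7}$$

## 4. Proofs of Theorems 1 and 2

### Upper bounds

Trivially $I_H\le\Sigma_H$. We show that $I_H\le(1+O(m^{-1/2}))D_H$ for every $H$.

If $\lambda\ge\sqrt{2m}-3$, use $\Gamma_m$, which has $\sqrt{2m}+O(1)$ vertices. So assume $\lambda<\sqrt{2m}-3$.

If $H$ is a tree, use $K_{\lceil\lambda\rceil+1}$ together with enough isolated edges to reach $m$ edges.

If $e\ge v$, let $n=\lfloor2m/\lambda\rfloor$, so that $\binom n2\ge m$. Every $m$-edge graph on $n$ vertices has spectral radius at least $2m/n\ge\lambda$. For a uniformly random one,
$$\mathbb E\operatorname{inj}(H,G)\le n^v\Big(m\Big/\binom n2\Big)^e=(1+O(m^{-1/2}))D_H.$$

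### Lower bound in Theorem 1

Let $e(G)=m$ and $\lambda(G)\ge\lambda$.

Suppose that $G$ is delocalized. The set $W=\{u:x_u\ge\varepsilon m^{-1/4}\}$ has at most $\varepsilon^{-2}\sqrt m$ vertices. Each edge not inside $W$ contributes $O(\varepsilon m^{-1/2})$ to $x^{\mathsf T}Ax$. Hence $\lambda(G[W])\ge\lambda-O(\varepsilon\sqrt m)$.

Take $\varepsilon=1/\log m$. Only $O(|W|^{v-1})=o(m^{v/2})$ maps $V(H)\to W$ are non-injective. The function $D_H$ is nonincreasing in $m$ and increasing in $\lambda$. So (1), applied to $G[W]$, gives
$$\operatorname{inj}(H,G)\ge(1-o(1))D_H(m,\lambda).\tag{8}$$

Suppose instead that $G$ is localized. Lemma 6 provides a hub pair and shows that $D_H\le\lambda^v=(1+o(1))m^{v/2}$. If $r>v^2$, then (3) gives $\operatorname{inj}(H,G)\ge D_H$.

Otherwise we may assume that $F=G[R]$ is fixed. By Lemma 7, $\lambda(S_{F,m})\ge\lambda$. Moreover $G\supseteq F\vee\overline{K_q}$ with $q=(1-o(1))m/r$. By (7),
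$$\operatorname{inj}(H,G)\ge(1-o(1))\operatorname{inj}(H,S_{F,m})\ge(1-o(1))\Sigma_H.\qquad∎$$

### Proof of Theorem 2

We first claim that if $G$ has a hub pair and $\lambda(G)>\operatorname{spex}(m,H)$, then
$$\operatorname{inj}(H,G)\ge\begin{cases}\omega(m^{v/2})&\text{if }s<t,\\(2\,t!/t^t-o(1))\,m^{v/2}&\text{if }s=t.\end{cases}\tag{9}$$
For $r\ge s$ this follows from (3). For $r<s$, fix $F=G[R]$. By Lemma 7, $\lambda(S_{F,m})>\operatorname{spex}(m,H)$, so $S_{F,m}$ contains $H$. Thus some term of (7) is nonzero, and it has $|U|\le r<v/2$. Hence $\operatorname{inj}(H,G)=\omega(m^{v/2})$, proving the claim.

**(a)** The upper bound was proved above. In the localized case use Lemma 6 and (9). In the delocalized case define $W$ with a small fixed $\varepsilon$. Then $G[W]$ has $O(\sqrt m)$ vertices and at least $\lambda(G[W])^2/2=\Omega(m)$ edges. An $n$-vertex graph with $\Omega(n^2)$ edges contains $\Omega(n^v)$ copies of $H$ [16], which gives the lower bound.

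**(b)** If $G$ has a hub pair and $\lambda(G)^2=(1+o(1))m$, then (9) and the hypothesis on $H$ give $\operatorname{inj}(H,G)\ge D_H$. Together with Lemma 6 and (8), this proves the first assertion.

Now let $e>v$. We use a form of the pruning argument of [1, 5]. Among the subgraphs of $G$ with at least one edge, choose $G_0$ to maximize
$$D_H(m_0,\lambda_0)=\lambda_0^v\big(\lambda_0^2/2m_0\big)^{e-v},\qquad m_0=e(G_0),\quad\lambda_0=\lambda(G_0).$$
Comparison with $G$ gives $m_0=\Omega(m)$ and $\lambda_0^2/m_0\ge\lambda(G)^2/m>1$.

If $G_0$ is localized, both ratios tend to 1 by Lemma 6. Maximality then forces $m_0=(1-o(1))m$. So a hub pair of $G_0$ is a hub pair of $G$, and $\operatorname{inj}(H,G)\ge D_H$ as above.

Let $G_0$ be delocalized, with unit Perron vector $x$. Deleting an edge $uw$ lowers $\lambda_0$ by at most $2x_ux_w$. By maximality,
$$(1-2x_ux_w/\lambda_0)^{2e-v}\le(1-1/m_0)^{e-v},$$
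so $x_ux_w=\Omega(m^{-1/2})$. Thus every non-isolated vertex has $x_u=\Omega(m^{-1/4})$, and $|G_0|=O(\sqrt m)$. Now (1) gives $\operatorname{inj}(H,G_0)\ge D_H(m,\lambda)-O(m^{(v-1)/2})$.

**(c)** Here $s=t$, and $H$ has no leaves, so $e\ge v$. Every vertex cover has at least $t$ vertices. A cover of size $t$ contains exactly one end of each edge, so it is a colour class. By (7),
$$\operatorname{inj}(H,S_{F,m})=\big(2(r)_t/r^t+o(1)\big)m^t,\qquad r=|F|.$$
By (6), $\lambda(S_{F,m})\ge\lambda$ requires $r\ge k$, and it holds for $F=K_k$. Also $D_H=(2^{v-e}+o(1))m^t$. Now apply Theorem 1. If $k>v^2$, then $\Sigma_H=\infty$ and the stated minimum is $2^{v-e}$. ∎

**Example.** Let $H$ be the path on six vertices, and let $\lambda$ be just above $\lambda(S_{2,m})$. A graph $F$ on three vertices satisfies $\lambda(S_{F,m})\ge\lambda$ exactly when $e(F)\ge2$. By (7), its coefficient of $m^3$ is $(12+4e(F))/27$. Larger $F$ give at least $3/4$, and $D_H\sim m^3$. So $I_H\sim\frac{20}{27}m^3$, attained when $F$ is a path. The split graphs $S_{k,m}$ with $k\ge3$ give at least $\frac89$, and random graphs of density $\frac12$ give 2. Thus neither construction of [1] is optimal here.

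## 5. Proof of Theorem 3

**Lemma 8.** Let $k\ge t\ge2$. Let $G$ satisfy the hypothesis of Lemma 7 with $r=k$, and let $\lambda(G)\ge\lambda>\sqrt m$. Then
$$\operatorname{inj}(C_{2t},G)\ge2(k)_t\,\xi_k^t-O(m^{t-1}).$$

*Proof.* Let $M=NN^{\mathsf T}$ for the graph $G^*$. For $i\ne j$, the entry $M_{ij}$ counts the common neighbours of $i$ and $j$ outside $R$, in both $G$ and $G^*$. Lemma 7 and (4) give $\lambda^2-(k-1)\lambda\le\|M\|$.

Write $M=q\mathbf 1\mathbf 1^{\mathsf T}+E$, where $E$ comes from the vertices with fewer than $k$ neighbours in $R$. Let $p=\operatorname{tr}E$. Then $kq+p\le m$, so $p=o(m)$. Also $\|E\|\le p$ and $\mathbf 1^{\mathsf T}E\mathbf 1\le(k-1)p$.

Decompose $M$ along $\mathbf 1$ and $\mathbf 1^\perp$. The first diagonal block is $\mathbf 1^{\mathsf T}M\mathbf 1/k\ge kq$, and the other blocks have norm at most $p$. Therefore
$$\lambda^2-(k-1)\lambda\ \le\ \frac1k\mathbf 1^{\mathsf T}M\mathbf 1+O(p^2/m)\ \le\ m-\frac pk+O(p^2/m).\tag{10}$$
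The left side is at least $m-O(\sqrt m)$, so $p=O(\sqrt m)$.

Let $\bar c$ be the mean off-diagonal entry of $M$. Then $M_{ij}=\bar c+O(\sqrt m)$ for $i\ne j$. Since $\operatorname{tr}M\le m$, the first inequality in (10) gives $\bar c\ge\xi_k-O(1)$. Counting cycles that alternate between $R$ and its complement, with $i_{t+1}=i_1$,
$$\operatorname{inj}(C_{2t},G)\ge2\sum_{\substack{i_1,\dots,i_t\in R\\ \text{distinct}}}\ \prod_{j=1}^t\big(M_{i_ji_{j+1}}-t\big)=2(k)_t\,\bar c^{\,t}+O(m^{t-1}).$$
The last step holds because the terms linear in $M_{ij}-\bar c$ sum to zero. ∎

For the upper bound in Theorem 3, put $q=\lceil\xi_k\rceil+1$ and $p=m-\binom k2-kq$. If $p<0$, use $S_{k,m}$, which is a subgraph of $K_k\vee\overline{K_q}$. Otherwise attach $p$ pendant edges to a clique vertex of $K_k\vee\overline{K_q}$. For this graph
$$\Psi_\lambda(\mathbf 1)=k(k-1)\lambda+k^2q+p-k\lambda^2=k(k-1)\big(q-\xi_k-\tfrac12\big)>0,$$
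so its spectral radius exceeds $\lambda$. In both cases (7) bounds the count by $2(k)_t\xi_k^t+O(m^{t-1})$.

A minimizer therefore has at most $(2(k)_t/k^t+o(1))m^t$ embeddings, and this coefficient is less than 1. By (8) it is localized, so it has a hub pair. Inequality (3) excludes $r>k$, while Lemma 7 and (6) exclude $r<k$. Lemma 8 now gives the lower bound.

For the last assertion take $k=t$. By [1, Lemma 3.3], $\lambda(S_{t-1,m})=\sqrt m+\frac{t-2}2+O(m^{-1/2})$. Hence $\xi_t=\frac mt-\frac{\sqrt m}{t-1}+O(1)$. Divide by $|\mathrm{Aut}(C_{2t})|=4t$. ∎

## 6. Proof of Theorem 4

Let $d_u$ denote degrees and let $c_{uw}=(A^2)_{uw}$. Summing over ordered pairs, put
$$Q=Q(G)=\operatorname{inj}(C_4,G)=\sum_{u\ne w}c_{uw}(c_{uw}-1).$$
Define
$$\delta=\frac m{\lambda^2}-\frac12\in\Big[0,\frac12\Big],\qquad\kappa(\delta)=\frac4{1-\delta}-2 .$$
The theorem states that $I_{C_4}=\lambda^4-(\kappa(\delta)+o(1))\lambda^3$.

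### 6.1 The construction

Let $G_i$ be $\Gamma_i$ with $m-i$ pendant edges attached to one clique vertex. Then $\lambda(G_0)=\sqrt m$ and $\lambda(G_m)=\Lambda(m)$. So $\lambda(G_i)<\lambda\le\lambda(G_{i+1})$ for some $i$.

Write $i=\binom k2+j$ with $0\le j<k$, and put $\theta=j/k$. Then $k<\lambda+1$. If $k\le\lambda-3$, then $Q(G_{i+1})\le(\lambda-2)^4$, which suffices because $\kappa\le6$. So assume $k=\lambda+O(1)$. Then $m-i=\delta k^2+O(k)$, and
$$Q(G_{i+1})=(k)_4+4j(j+1)(k-2)=(k+\theta^2)^4-6k^3+O(k^2).$$

Put $h=1/(1-\delta)$. Define a vector $z$ on $G_i$ with value $h$ at the attachment vertex, $h/k$ at the added leaves, $\theta$ at the extra vertex of $\Gamma_i$, and 1 elsewhere. Then
$$z^{\mathsf T}Az=k^2+(2h-3+2\theta^2+2\delta h^2)k+O(1),$$
$$\|z\|_2^2=k-1+\theta^2+(1+\delta)h^2+O(1/k).$$
Hence $\lambda>\lambda(G_i)\ge k+\theta^2+h-2-O(1/k)$. It follows that $Q(G_{i+1})\le\lambda^4-(4h-2)\lambda^3+O(\lambda^2)$, as required.

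### 6.2 An identity for delocalized graphs

From now on $\lambda=\lambda(G)$, and we normalize the Perron vector $f$ by $\|f\|_2^2=\lambda$. Call a sequence of graphs *good* if
$$m\le(1+o(1))\lambda^2,\qquad\|f\|_\infty=O(1),\qquad Q\le\lambda^4+O(\lambda^3).$$
For such graphs $\|f\|_1=\lambda^{-1}\sum_ud_uf_u=O(\lambda)$.

Put $\tau_{uw}=\lambda f_uf_w$ and $g_{uw}=c_{uw}-(c_{uw}-\tau_{uw})^2$. Then $c^2-c=2c\tau-\tau^2-g$. Summing over $u\neq w$ and using $A^2f=\lambda^2f$ gives
$$\lambda^4-Q=2\lambda\sum_ud_uf_u^2-\lambda^2\sum_uf_u^4+\sum_{u\ne w}g_{uw}.\tag{11}$$
Clearly $g\le c$. Since $c$ is a nonnegative integer and $\tau\ge0$, we also have
$$\rho:=2\tau-g=(c-\tau-1)^2+c-1\ge0.\tag{12}$$

**Lemma 9.** For a good sequence:

(i) $\sum_{w\ne u}c_{uw}^2=O(\lambda^3)$, uniformly in $u$.

(ii) If $\|z\|_\infty=O(1)$ and $\|z\|_1=O(\lambda)$, then $\|Az\|_2^2=\lambda\langle z,f\rangle^2+O(\lambda^{5/2})$.

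*Proof.* By (11) and goodness, $\sum_{u\ne w}g_{uw}\ge-O(\lambda^3)$. Also $\sum_{u,w}\tau_{uw}=O(\lambda^3)$. Hence $\sum_{u\ne w}\rho_{uw}=O(\lambda^3)$. By (12), $|c-\tau|\le2+\sqrt\rho$.

For (i), sum $c^2\le3(\tau^2+4+\rho)$ over the at most $2m$ vertices $w\neq u$.

For (ii), the error is $\sum_{u,w}z_uz_w(c_{uw}-\tau_{uw})$. The diagonal contributes $O(\lambda^2)$. By Cauchy–Schwarz, the other terms contribute at most $2\|z\|_1^2+O(\lambda^{3/2})\|z\|_2^2$ in absolute value. ∎

### 6.3 Graphs without very large degrees

Below, $O(\varepsilon)$ always has an absolute implied constant.

**Lemma 10.** Fix $0<\varepsilon\le1/4$. Consider a good sequence with $m/\lambda^2\to\frac12+\delta$ and maximum degree at most $(\varepsilon+o(1))\lambda^2$. Then
$$\limsup\frac{\|f\|_1}\lambda\le\frac1{1-\delta}+O(\varepsilon),\qquad\limsup\frac{\lambda^4-Q}{\lambda^3}\le\kappa(\delta)+O(\varepsilon).$$

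*Proof.* **Step 1: few weights are noticeably above 1.** Let $\eta=\lambda^{-1/8}$ and $L=\{u:f_u>1+\eta\}$, and let $T$ be the complement of $L$. Write $f(L)=\sum_{u\in L}f_u$. Since $|L|\le\lambda$, Lemma 9(ii) gives
$$\|A\mathbf 1_L-f(L)f\|_2^2=\|A\mathbf 1_L\|_2^2-\lambda f(L)^2=O(\lambda^{5/2}).$$
Taking the inner product with $\mathbf 1_L$ yields
$$(1+\eta)^2|L|^2\le f(L)^2\le|L|^2+O(\lambda^{7/4}).$$
So $|L|=o(\lambda)$. Put $\phi=\min(f,1)$. At most $\lambda$ coordinates of $f$ exceed 1, so $\|f-\phi\|_2^2=o(\lambda)$. Therefore
$$\langle f,\phi\rangle=(1+o(1))\lambda,\qquad\|A\phi\|_2^2=(1+o(1))\lambda^3.\tag{13}$$

Let $E(T)$ be the set of edges inside $T$. Pass to a subsequence along which
$$\frac{|E(T)|}{\lambda^2}\to\frac12+\beta,\qquad\frac1{\lambda^2}\sum_{u\in L}d_u\to\gamma,\qquad\frac{\|f\|_1}\lambda\to b.$$
Then $\beta+\gamma=\delta$, and $b\ge1$ by (13).

The edges meeting $L$ contribute at most $\lambda\sum_{u\in L}f_u^2=o(\lambda^2)$ to $\sum_{uw\in E}f_uf_w=\lambda^2/2$. Thus
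$$\sum_{uw\in E(T)}\phi_u\phi_w=\big(\tfrac12+o(1)\big)\lambda^2,$$
and in particular $\beta\ge0$. We also note that
$$\sum_{u\in L}\sum_{w\sim u}f_w=\lambda f(L)=o(\lambda^2).\tag{14}$$

**Step 2: the largest weight.** From (14) and $\phi_u+\phi_w\le1+\phi_u\phi_w$ we obtain
$$\sum_{w\in T}d_wf_w\le(1+\beta+o(1))\lambda^2 .$$
For any vertex $u$, use $c_{uw}\le d_w$ on $T$, and Lemma 9(i) with Cauchy–Schwarz on $L$. This gives
$$(\lambda^2-d_u)f_u=\sum_{w\ne u}c_{uw}f_w\le\sum_{w\in T}d_wf_w+O(\lambda^{3/2}|L|^{1/2}).$$
Hence $\|f\|_\infty\le a+o(1)$, where $a=(1+\beta)/(1-\varepsilon)$. Since $\lambda\|f\|_1=\sum_ud_uf_u$ and $\beta\gamma\le\delta^2/4$,
$$b\le1+\beta+\gamma a\le1+\delta+\delta^2/4+O(\varepsilon).\tag{15}$$
This proves the first assertion.

**Step 3: the vertex terms of (11).** The eigenvalue equation gives
$$\lambda\sum_uf_u^4=\sum_{uw\in E}f_uf_w(f_u^2+f_w^2).$$
With $p=\phi_u\phi_w\in[0,1]$, we have
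$$(\phi_u^2+\phi_w^2)(2-p)\le(1+p^2)(2-p)=2-p(1-p)^2\le2 .$$
So each edge inside $T$ contributes at most $2+o(1)$ to $2\sum d_uf_u^2-\lambda\sum f_u^4$. For the other edges, discard the negative term. Their endpoints in $T$ contribute $o(\lambda^2)$ in total, by (14). Their endpoints in $L$ contribute at most $(2\gamma a^2+o(1))\lambda^2$. Hence
$$2\sum_ud_uf_u^2-\lambda\sum_uf_u^4\le(1+2\beta+2\gamma a^2+o(1))\lambda^2.\tag{16}$$

**Step 4: the pair terms of (11).** Let $\omega_{uw}=1-(1-\phi_u)(1-\phi_w)\in[0,1]$. The bounds $g\le c$ and $g\le2\tau$ give $g\le\omega c+2(1-\omega)\tau$. Sum this, adding the nonnegative diagonal terms on the right:
$$\sum_{u\ne w}g_{uw}\le2\cdot\mathbf 1^{\mathsf T}A^2\phi-\|A\phi\|_2^2+2\lambda\big(\|f\|_1-\langle f,\phi\rangle\big)^2 .$$
Here $\mathbf 1^{\mathsf T}A^2\phi\le\lambda^2\|f\|_1$. By (13), the right side is at most $(2b-1+2(b-1)^2+o(1))\lambda^3$. Combining this with (11) and (16),
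$$\limsup\frac{\lambda^4-Q}{\lambda^3}\le2+2\beta+2\gamma a^2+2b(b-1).$$

From $\beta\gamma\le\delta^2/4$, $b\ge1$ and (15), we get
$$2\beta+2\gamma a^2\le2\delta+\delta^2+\tfrac12\delta^3+O(\varepsilon),$$
$$2b(b-1)\le2\delta+\tfrac52\delta^2+\delta^3+\tfrac18\delta^4+O(\varepsilon).$$
The total is at most $2+4(\delta+\delta^2+\cdots)+O(\varepsilon)=\kappa(\delta)+O(\varepsilon)$. ∎

### 6.4 The lower bound

For large $m$, the function $\mu\mapsto\mu^4-\kappa(m/\mu^2-\frac12)\mu^3$ is increasing on $[\sqrt m,\sqrt{2m}]$. So it suffices to prove the bound with $\lambda=\lambda(G)>\sqrt m$. We may assume that $Q\le\lambda^4$ and that $m/\lambda^2\to\frac12+\delta$ for a constant $\delta$.

**The localized case.** By Lemma 6, $\delta=\frac12$, so $\kappa(\delta)=6$, and $G$ has a hub pair. If $r\ge3$, then (3) gives $Q\ge(\frac43-o(1))\lambda^4$, a contradiction. If $r=1$, then Lemma 7 gives $\lambda\le\sqrt m$, again a contradiction. So $r=2$. Since $2\xi_2\ge\lambda^2-2\lambda$, Lemma 8 gives $Q\ge\lambda^4-4\lambda^3-O(\lambda^2)$, which suffices.

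**The delocalized case.** Now $G$ is good. Denote its Perron vector by $y$, with $\|y\|_2^2=\lambda$. Fix $0<\varepsilon\le1/4$ and put
$$Z=\{z:d_z>\varepsilon\lambda^2\},\qquad G'=G-Z,\qquad\lambda'=\lambda(G').$$
Then $|Z|\le2/\varepsilon$. Using the restriction of $y$ as a test vector gives
$$\lambda'\ge\lambda-2\sum_{z\in Z}y_z^2=\lambda-O(1).$$
In particular, $Q(G')\le\lambda'^4+O(\lambda^3)$.

If $G'$ were localized, it would have a hub pair by Lemma 6, and the degree bound would force $r\ge3$. Then (3) would give $Q(G')\ge(\frac43-o(1))\lambda^4$, which is false. So $G'$ is good. Let $f$ be its Perron vector, with $\|f\|_2^2=\lambda'$, extended by zero to $Z$. We continue to write $A=A(G)$.

Pass to a subsequence along which $|Z|$ is constant and, for each $z\in Z$,
$$d_z/\lambda^2\to\delta_z,\qquad(Af)_z/\lambda\to a_z.$$
Put $\sigma=\sum_z\delta_z$ and $\delta'=\delta-\sigma$. Then $e(G')/\lambda'^2\to\frac12+\delta'$, so $\delta'\ge0$ and $\sigma\le\frac12$. Lemma 10 applied to $G'$ gives
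$$a_z\le\frac1{1-\delta'}+O(\varepsilon),\qquad\limsup\frac{\lambda'^4-Q(G')}{\lambda^3}\le\kappa(\delta')+O(\varepsilon).\tag{17}$$

*The effect of $Z$ on the spectral radius.* We have $\|Af\|_2^2\ge\lambda'^3$. So Lemma 9(ii), applied to $G$, gives $\langle f,y\rangle=(1-o(1))\lambda$. Hence $\|y-f\|_2^2=o(\lambda)$. By Lemma 9(i) and Cauchy–Schwarz, for $z\in Z$,
$$(\lambda^2-d_z)y_z=\sum_{w\ne z}c_{zw}y_w=(A^2f)_z+o(\lambda^2).$$
Also $(A^2f)_z=\lambda'(Af)_z+O(\lambda)$. Thus $y_z\to a_z/(1-\delta_z)$. Computing $\langle y,Af\rangle$ in two ways gives
$$(\lambda-\lambda')\langle y,f\rangle=\sum_{z\in Z}y_z(Af)_z.$$
Therefore
$$\lambda-\lambda'\to\sum_{z\in Z}\frac{a_z^2}{1-\delta_z}.\tag{18}$$

*The effect of $Z$ on the count.* Fix $z\in Z$. For $w\notin Z$, let $n_w$ be the number of common neighbours of $z$ and $w$ outside $Z$. Exactly $\sum_w\binom{n_w}2$ four-cycles meet $Z$ in $z$ alone. We have $\sum_wn_w\le2m$ and $\sum_wn_wf_w=\lambda'(Af)_z$. By Cauchy–Schwarz, $\sum_wn_w^2\ge(a_z^2-o(1))\lambda^3$. Each cycle contributes 8 to $Q$, so
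$$Q(G)\ge Q(G')+\Big(4\sum_{z\in Z}a_z^2-o(1)\Big)\lambda^3.\tag{19}$$

Combining (17), (18) and (19),
$$\limsup\frac{\lambda^4-Q(G)}{\lambda^3}\le\kappa(\delta')+4\sum_{z\in Z}\frac{a_z^2\delta_z}{1-\delta_z}+O(\varepsilon)\le\kappa(\delta')+\frac{4\sigma}{(1-\delta')^2(1-\sigma)}+O(\varepsilon).$$
Since $(1-\delta')(1-\sigma)\ge1-\delta$, the last fraction is at most
$$\frac{4\sigma}{(1-\delta')(1-\delta)}=\kappa(\delta)-\kappa(\delta').$$
So the upper limit is at most $\kappa(\delta)+O(\varepsilon)$. As $\varepsilon$ is arbitrary, Theorem 4 follows. ∎

We have not determined the sharp constant in Theorem 2(a) for non-Sidorenko graphs, or the second-order constant for $K_{t,t}$ with $t\ge3$.
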